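\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand\bR{\mathbb{R}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\ee{\varepsilon}
\newcommand\GrO{\mathcal{O}}
\newcommand\homega{\widehat{\omega}}
\newcommand\hlambda{\widehat{\lambda}}
\newcommand\hnu{\widehat{\nu}}
\newcommand\AND{\quad\textrm{and}\quad}
\newcommand{\normH}[1]{\|#1\|}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}

\title{On uniform polynomial approximation and multiple roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\xi$ be a transcendental real number. The known upper bounds for the uniform exponent $\homega_n(\xi)$ are asymptotic to $2n$, twice the value given by the box principle. We lower this factor $2$ in two settings, for every $\xi$. For polynomials whose roots have multiplicity at most $r$, the exponent is at most $2n-n/(64r)$. For polynomials which are close to having a root of order $m$ at $\xi$, the factor becomes $1+\GrO(m^{-1/2})$, which is asymptotically optimal. We also show that such a polynomial can beat the box principle by a fixed factor only if a polynomial of much smaller degree and height is very small at $\xi$.
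\end{abstract}

\noindent{\footnotesize\textbf{MSC~2020}: 11J13 (Primary), 11J82 (Secondary).}

\noindent{\footnotesize\textbf{Keywords}: Gel'fond's criterion, multiple roots, uniform exponents of approximation.}

\section{Introduction}

Fix a transcendental real number $\xi$ and an integer $n\geq 1$. The \textsl{height} $\normH{P}$ of a polynomial $P$ is the maximum of the absolute values of its coefficients. Consider the inequalities
\begin{equation}\label{eq:system}
    \normH{P}\leq H \AND |P(\xi)|\leq H^{-\omega}
\end{equation}
in a non-zero $P\in\bZ[X]$ of degree at most $n$. The \textsl{uniform exponent} $\homega_n(\xi)$ is the supremum of those $\omega$ for which they can be solved for all large $H$. The \textsl{ordinary exponent} $\omega_n(\xi)$ is obtained by asking only for arbitrarily large $H$. We have
\begin{equation}\label{eq:DS}
    n\leq \homega_n(\xi)\leq 2n-1.
\end{equation}
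The lower bound comes from the box principle. The upper bound is Davenport and Schmidt's form of Gel'fond's criterion \cite[Theorem~2b]{DS}. The optimal upper bound is known for $n=2$, by work of Roy \cite{Roy04}. For large $n$, the bound \eqref{eq:DS} was lowered by a constant in \cite{BS} and, using the inequality of Marnat and Moshchevitin \cite{MM}, to $2n-2$ (see \cite{Sch24}). Po\"els \cite{Poels} then obtained $2n-\frac13 n^{1/3}$. These estimates all have the leading constant $2$, which comes from the size of the Sylvester matrix. Our purpose is to find out to what extent this constant reflects the problem rather than the method.

\medskip

For an integer $r\geq 1$, let $\homega_n^{(r)}(\xi)$ be defined like $\homega_n(\xi)$, but allowing in \eqref{eq:system} only polynomials whose complex roots have multiplicity at most $r$. This exponent is studied for $U$-numbers in \cite{Um}. The case $r=1$ concerns separable polynomials, whose role in Wirsing's problem is examined by Schleischitz \cite{Sch23}. Our first result gives a saving proportional to $n$.

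\begin{Thm}\label{Thm:linear}
    For all positive integers $n,r$ and every transcendental $\xi\in\bR$, we have
    \[
        \homega_n^{(r)}(\xi)\leq \Big(2-\frac{1}{64r}\Big)n.
    \]
\end{Thm}

Our main result concerns approximation of $\xi$ by several roots at once. Let $1\leq m\leq n$. For a polynomial $P$ with $P^{(m)}(\xi)\neq 0$, set
\[
    \delta_m(P)=\frac{\max\big\{|P(\xi)|,|P'(\xi)|,\dots,|P^{(m-1)}(\xi)|\big\}}{|P^{(m)}(\xi)|}.
\]
For $m=1$ this is the quotient $|P(\xi)/P'(\xi)|$ which governs approximation by algebraic numbers. In general, suppose that $P$ has $m$ roots $\alpha_1,\dots,\alpha_m$ very close to $\xi$ and that its other roots stay at distance at least $1$. Then $\delta_m(P)$ is comparable to the distance between $(X-\alpha_1)\cdots(X-\alpha_m)$ and $(X-\xi)^m$. Polynomials with small $\delta_m$ are the means by which Roy and Waldschmidt \cite{RW} approximate $\xi$ by $m$ conjugates. We denote by $\hnu_{n,m}(\xi)$ (resp. $\nu_{n,m}(\xi)$) the supremum of those $\nu$ for which
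\[
    \normH{P}\leq H \AND \delta_m(P)\leq H^{-\nu}
\]
has a solution $P\in\bZ[X]$ of degree at most $n$ for all large $H$ (resp. for arbitrarily large $H$).

The box principle suggests the value $(n+1)/m$ for these exponents, and resultants again lose a factor $2$. Indeed, let $P$ be separable and $m\geq 2$. In the basis of powers of $X-\xi$, the Sylvester matrix of $P$ and $P'$ has $m-1$ rows of size $\GrO(H\delta_m(P))$, so that $\delta_m(P)\gg H^{-(2n-1)/(m-1)}$. We show that for the uniform exponent this loss disappears as $m$ grows.

\begin{Thm}\label{Thm:main}
    Let $2\leq m\leq n$. Every transcendental $\xi\in\bR$ satisfies
    \[
        \hnu_{n,m}(\xi)\leq \frac{n+1}{\big(\sqrt{m+1}-\sqrt 2\big)^2}=\Big(1+\GrO\big(m^{-1/2}\big)\Big)\frac{n+1}{m},
    \]
    and almost every $\xi$ satisfies $\hnu_{n,m}(\xi)=\nu_{n,m}(\xi)=(n+1)/m$.
\end{Thm}

Thus the supremum of $\hnu_{n,m}$ over transcendental numbers is asymptotic to $(n+1)/m$ as $m\to\infty$, uniformly in $n\geq m$. The factor in front of $(n+1)/m$ is less than $2$ from $m=20$ on.

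\medskip

There is also a statement about a single polynomial. If $\xi$ were an exact root of order $m$ of $P$, its minimal polynomial would have degree at most $n/m$ and height $\GrO(H^{1/m})$. Up to constant factors in the degree and in the exponent, this remains true for approximate roots, as soon as the exponent of the box principle is exceeded by a fixed factor.

\begin{Thm}\label{Thm:structure}
    Let $\xi\in\bR$ be arbitrary, let $0<\ee\leq 1$ and let $n\geq m\geq 75/\ee^2$. Set $w=(n+1)/m$ and let $H$ be large enough in terms of $n$, $\ee$ and $\xi$. Suppose that $P\in\bZ[X]$ has degree at most $n$, height at most $H$, and that $\delta_m(P)\leq H^{-(1+\ee)w}$. Then there is a non-zero $A\in\bZ[X]$ with
    \[
        \deg A\leq \frac{15\,w}{\ee},\qquad \normH{A}\leq H^{16/(\ee m)} \AND |A(\xi)|\leq H^{-w}.
    \]
\end{Thm}

The hypothesis can hold for polynomials without multiple roots. For $u=(3+2\sqrt2)^k$, the polynomial $P=u(X-\sqrt2)^m+u^{-1}(X+\sqrt2)^m$ has integer coefficients, and $\delta_m(P)\asymp\normH{P}^{-2}$ at $\xi=\sqrt2$. So, for $n=m$, the estimate given by the resultant is essentially attained. Theorem~\ref{Thm:structure} confines such examples to very special points. In particular, for the $S$-numbers of Mahler's classification, the ordinary exponent obeys the optimal bound as well.

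\begin{Cor}\label{Cor:S}
    Let $\xi\in\bR$ be transcendental, and suppose that $\omega_d(\xi)\leq Kd$ for every $d\geq1$. Then, for $n\geq m\geq 256K$, we have
    \[
        \nu_{n,m}(\xi)\leq\Big(1+16\sqrt{K/m}\Big)\frac{n+1}{m}.
    \]
\end{Cor}

We do not obtain a saving proportional to $n$ for the unrestricted exponent $\homega_n(\xi)$. Theorem~\ref{Thm:main} gives no information for $m=1$, and Theorem~\ref{Thm:linear} becomes weaker as $r$ grows. Its proof identifies the configuration that we cannot exclude: products of an irreducible polynomial of degree close to $n$ by a high power of a polynomial of small degree, both factors being exceptionally small at $\xi$.

\medskip

Let us describe the method. Po\"els \cite{Poels} improves on \eqref{eq:DS} by using many small polynomials instead of two, and he combines their multiples into a non-zero determinant. We also use many polynomials, but we replace the determinant by a counting argument. In Section~\ref{sec:digits} we construct polynomials $R$, of small degree and height, whose values at $\xi$ are finely spread out. They serve as digits. In Section~\ref{sec:counting} we show that the expansions
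\[
    R_0P+R_1P'+\cdots+R_mP^{(m)}
\]
are pairwise distinct. They are integer polynomials hardly larger than $P$, and this limits their number. Theorems~\ref{Thm:main} and~\ref{Thm:structure} follow in Section~\ref{sec:main}. For Theorem~\ref{Thm:linear}, proved in Section~\ref{sec:linear}, the derivatives of $P$ are replaced by approximations of increasing height. This requires an upper bound for $\omega_n(\xi)$, which is the subject of Section~\ref{sec:ordinary}.

Several ingredients are borrowed. Gel'fond's criterion with multiplicities is due to Laurent and Roy \cite{LR}. Using the derivatives of a small polynomial as further small polynomials, and extracting a common divisor of small degree and height, are features of Roy's small value estimates \cite{Roy10}, which are concerned with orders of magnitude rather than constants. The plan of first bounding $\omega_n(\xi)$ is that of \cite{Poels}, and Proposition~\ref{Prop:ordinary} is a variant of \cite[Proposition~10.1]{Poels}. The use of two-sided estimates in Section~\ref{sec:linear} is in the spirit of Nesterenko's criterion \cite{Nes}. The metric part of Theorem~\ref{Thm:main} is a standard application of \cite{KM}, along the lines of \cite{BBG}.

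\section{Notation}\label{sec:notation}

We write $\bZ[X]_{\leq n}$ and $\bR[X]_{\leq n}$ for the sets of polynomials of degree at most $n$. The constants implied by $\GrO$, $\ll$, $\gg$ and $\asymp$ may depend on $\xi$, on the degrees and on the fixed exponents, but never on the heights. An \textsl{irreducible} polynomial is always taken non-constant, primitive in $\bZ[X]$, and with positive leading coefficient. Two polynomials are \textsl{coprime} if they have no common complex root.

For a non-zero $P\in\bZ[X]_{\leq n}$, with Mahler measure $M(P)$, we put
\[
    h(P)=\log M(P) \AND v(P)=-\log|P(\xi)|.
\]
Both functions are additive on products. We have $h(P)\geq0$ and $h(P)=\log\normH{P}+\GrO(1)$. In particular, a divisor of $P$ in $\bZ[X]$ has height $\GrO(\normH{P})$. If $P,Q\in\bZ[X]_{\leq n}$ are non-zero and coprime, then
\begin{equation}\label{eq:resultant}
    \min\{v(P),v(Q)\}\leq h(P)\deg Q+h(Q)\deg P+\GrO(1).
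\end{equation}
This is clear if one of them is constant. Otherwise it follows from the usual upper bound for their resultant \cite[Lemma~4.1]{Poels}.

For $j\geq1$, let $\hlambda_j(\xi)$ be the supremum of those $\lambda$ for which
\begin{equation}\label{eq:simult}
    |y_0|\leq Z \AND |y_0\xi^k-y_k|\leq Z^{-\lambda}\quad(1\leq k\leq j)
\end{equation}
has a non-zero integer solution for all large $Z$. Davenport and Schmidt \cite[Theorems~1a and~2a]{DS} proved that, for transcendental $\xi$,
\begin{equation}\label{eq:DSlambda}
    \hlambda_j(\xi)\leq 1/\lfloor j/2\rfloor\qquad(j\geq2).
\end{equation}

\section{Systems of digits}\label{sec:digits}

In this section and the next one, $\xi$ is any real number unless otherwise stated.

\begin{Def}
    Let $j\geq0$ be an integer and let $Y,T\geq1$. The pair $(Y,T)$ is \textsl{admissible in degree $j$} if $\bR[X]_{\leq j}$ is spanned by polynomials $R\in\bZ[X]_{\leq j}$ with
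    \[
        \normH{R}\leq Y \AND |R(\xi)|\leq Y/T.
    \]
\end{Def}

\begin{Lem}\label{Lem:round}
    Let $(Y,T)$ be admissible in degree $j$. For each $z\in[-Y,Y]$ there is $R\in\bZ[X]_{\leq j}$ with
    \[
        \normH{R}\leq(j+2)Y \AND |R(\xi)-z|\leq\frac{(j+1)Y}{2T}.
    \]
\end{Lem}

\begin{proof}
    Choose a basis $E_0,\dots,E_j$ of $\bR[X]_{\leq j}$ among the polynomials of the definition. Express the constant polynomial $z$ in this basis and round each coordinate to a nearest integer. The result is an integer polynomial $R=z+\sum\theta_iE_i$ with $|\theta_i|\leq1/2$.
\end{proof}

We have two sources of admissible pairs. The first one provides them for arbitrarily large $T$.

\begin{Lem}\label{Lem:often}
    Suppose that $\xi$ is transcendental. Let $j\geq0$ and $\mu>2/(j+1)$. There are arbitrarily large $T$ such that $(T^\mu,T)$ is admissible in degree $j$.
\end{Lem}

\begin{proof}
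    If $j\leq1$, then $\mu>1$ and the monomials are suitable for all large $T$. Let $j\geq2$. Since $\lfloor j/2\rfloor+1\geq(j+1)/2$, estimate \eqref{eq:DSlambda} allows us to choose $\lambda>\hlambda_j(\xi)$ with $\lambda/(1+\lambda)<\mu$. For arbitrarily large $Z$, the parallelepiped \eqref{eq:simult} contains no non-zero integer point. For $R=\sum r_kX^k$ we have
    \[
        \sum_{k=0}^j r_ky_k=y_0R(\xi)-\sum_{k=1}^j r_k(y_0\xi^k-y_k).
    \]
    So the dual parallelepiped is given by $|R(\xi)|\leq Z^{-1}$ and $|r_1|,\dots,|r_j|\leq Z^{\lambda}$. By Mahler's duality theorem \cite[Chapter~VIII]{Cassels}, its last minimum is $\GrO(1)$. This gives $j+1$ linearly independent integer polynomials with $\normH{R}\ll Z^\lambda$ and $|R(\xi)|\ll Z^{-1}$. We take $T=Z^{1+\lambda}$, and note that $T^\mu/Z^\lambda$ tends to infinity.
\end{proof}

The second source works at every scale, unless a polynomial of small degree and height is very small at $\xi$.

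\begin{Lem}\label{Lem:gcd}
    Let $d,j\geq0$ be integers. There is a constant $C\geq 1$ with the following property. For each $U\geq1$, there is a non-zero $A\in\bZ[X]$ with
    \[
        \deg A\leq d \AND \normH{A}\leq CU^{1/(j+1)},
    \]
    such that $(Y,T)$ is admissible in degree $d+j$ whenever
    \[
        Y\geq C\max\big\{U^{1/(d+1)},U^{1/(j+1)}\big\} \AND 1\leq T\leq U|A(\xi)|.
    \]
\end{Lem}

\begin{proof}
    Put $Y_1=U^{1/(d+1)}$ and $Y_2=U^{1/(j+1)}$. Minkowski's theorem provides non-zero $F_1\in\bZ[X]_{\leq d}$ and $F_2\in\bZ[X]_{\leq j}$ with $\normH{F_i}\ll Y_i$ and $|F_i(\xi)|\leq Y_i/U$. Let $A$ be their greatest common divisor in $\bZ[X]$. It has degree at most $d$ because it divides $F_1$, and height $\GrO(Y_2)$ because it divides $F_2$. If $1\leq T\leq U|A(\xi)|$, the quotients $G_i=F_i/A$ satisfy
    \[
        \normH{G_i}\ll Y_i \AND |G_i(\xi)|\leq Y_i/T.
    \]
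    They are coprime and $\deg G_1+\deg G_2\leq d+j$. Hence the polynomials $X^kG_i$ of degree at most $d+j$ span $\bR[X]_{\leq d+j}$.
\end{proof}

\section{Expansions along the derivatives of a polynomial}\label{sec:counting}

The next result is the central point of the paper. It needs no assumption on the factorization of $P$.

\begin{Prop}\label{Prop:count}
    Let $1\leq m\leq n$, let $(Y,T)$ be admissible in degree $j$, and let $P\in\bZ[X]_{\leq n}$ satisfy $P^{(m)}(\xi)\neq0$ and $\delta_m(P)\leq1/T$. Then
    \[
        T^{m+1}\ll\big(Y\normH{P}\big)^{n+j+1},
    \]
    with an implied constant depending only on $n$, $j$ and $\xi$.
\end{Prop}

\begin{proof}
    Let $K>j+1$ be a constant, to be fixed below. For each integer $a$ with $0\leq a\leq T/K$, choose a polynomial given by Lemma~\ref{Lem:round} for $z=aKY/T$. We obtain a set $\mathcal D\subset\bZ[X]_{\leq j}$ with at least $T/K$ elements. The difference $S$ of two distinct elements of $\mathcal D$ satisfies
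    \begin{equation}\label{eq:separated}
        \normH{S}\leq2(j+2)Y \AND |S(\xi)|\geq(K-j-1)Y/T.
    \end{equation}
    We claim that, if $K$ is large enough, the map
    \[
        \mathcal D^{m+1}\longrightarrow\bZ[X]_{\leq n+j},\qquad (R_0,\dots,R_m)\longmapsto\sum_{i=0}^m R_iP^{(i)}
    \]
    is injective. Suppose that two distinct tuples have the same image, and let $k$ be the last index at which they differ. Then
    \[
        S_0P+S_1P'+\cdots+S_kP^{(k)}=0,
    \]
    where each $S_i$ is a difference of elements of $\mathcal D$ and $S_k\neq0$. Differentiating $m-k$ times gives
    \[
        \sum_{i=0}^k\sum_{a=0}^{m-k}\binom{m-k}{a}S_i^{(a)}(\xi)\,P^{(i+m-k-a)}(\xi)=0.
    \]
    The order $i+m-k-a$ is less than $m$, except when $i=k$ and $a=0$. After dividing by $P^{(m)}(\xi)$, the first estimate of \eqref{eq:separated} therefore yields
    \[
        |S_k(\xi)|\leq cY\delta_m(P)\leq cY/T,
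    \]
    where $c$ depends only on $n$, $j$ and $\xi$. For $K=c+j+2$, this contradicts the second estimate of \eqref{eq:separated}. The claim is proved.

    The image thus has at least $(T/K)^{m+1}$ elements. They all have height $\GrO(Y\normH{P})$, and $\bZ[X]_{\leq n+j}$ contains only $\GrO\big((Y\normH{P})^{n+j+1}\big)$ such polynomials.
\end{proof}

\section{Proof of Theorems~\ref{Thm:main} and~\ref{Thm:structure}}\label{sec:main}

From now on we write $N=n+1$.

\begin{proof}[Proof of the upper bound in Theorem~\ref{Thm:main}]
    We may assume that $\hnu_{n,m}(\xi)>0$. Fix $0<\nu<\hnu_{n,m}(\xi)$, an integer $j\geq0$ and $\mu>2/(j+1)$. By Lemma~\ref{Lem:often}, the pair $(T^\mu,T)$ is admissible in degree $j$ for arbitrarily large $T$. For such $T$, there is $P\in\bZ[X]_{\leq n}$ with $\normH{P}\leq T^{1/\nu}$ and $\delta_m(P)\leq1/T$. Proposition~\ref{Prop:count} then gives $m+1\leq(N+j)(\mu+1/\nu)$. Letting $\mu$ decrease to $2/(j+1)$, we get
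    \[
        \frac1\nu\geq\frac{m+1}{N+j}-\frac{2}{j+1}.
    \]
    Take $j=\lfloor\rho\rfloor$, where $\rho=N\sqrt2/(\sqrt{m+1}-\sqrt2)$. Then
    \[
        \frac1\nu\geq\frac{m+1}{N+\rho}-\frac2\rho=\frac{\big(\sqrt{m+1}-\sqrt2\big)^2}{N}.\qedhere
    \]
\end{proof}

For the second half of Theorem~\ref{Thm:main}, we use the following special case of a theorem of Kleinbock and Margulis \cite[Proposition~3.2 and Theorem~5.2]{KM}.

\begin{Lem}\label{Lem:KM}
    Let $I$ be a bounded open interval and let $\rho>0$. There are $C,\alpha>0$, depending only on $n$, $I$ and $\rho$, with the following property. Let $x\mapsto g(x)\in\mathrm{GL}_N(\bR)$ have entries which are polynomials in $x$ of degree at most $n$. Suppose that, for each non-zero subgroup $\Gamma$ of $\bZ^N$, the covolume of $g(x)\Gamma$ in its span is at least $\rho$ for some $x\in I$. Then, for each $\ee>0$, the set of $x\in I$ such that $g(x)\bZ^N$ has a non-zero vector of norm less than $\ee$ has measure at most $C\ee^\alpha$.
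\end{Lem}

\begin{proof}[Proof of the metric statement in Theorem~\ref{Thm:main}]
    Identify $\bZ^N$ with $\bZ[X]_{\leq n}$. For $T\geq1$, let $g_T(x)$ map $P$ to $\big(t_iP^{(i)}(x)\big)_{0\leq i\leq n}$, where $t_i=T^{1-m/N}$ for $i<m$ and $t_i=T^{-m/N}$ for $i\geq m$. The $t_i$ are non-increasing and their product is $1$. So $\det g_T(x)$ is a non-zero constant, and $t_0\cdots t_{k-1}\geq1$ for each $k$.

    Let $\Gamma$ have basis $P_1,\dots,P_k$. One coordinate of $g_T(x)P_1\wedge\dots\wedge g_T(x)P_k$ is $t_0\cdots t_{k-1}W(x)$, where $W$ is the Wronskian of the $P_i$. This is a non-zero integer polynomial of bounded degree, so its supremum on a given interval $I$ is bounded below independently of $\Gamma$. Thus Lemma~\ref{Lem:KM} applies, with constants independent of $T$.

    Fix a small $\eta>0$ and let $T$ run through the powers of $2$. By the Borel--Cantelli lemma, for almost every $\xi$ and all large $T$, the first minimum of $g_T(\xi)\bZ^N$ is at least $T^{-\eta}$. Fix such a $\xi$. If $\normH{P}\leq H$ and $\delta_m(P)\leq H^{-\nu}$ with $\nu>0$, we choose $T\asymp H^\nu$ and find that $g_T(\xi)P$ has norm $\GrO(HT^{-m/N})$. Hence
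    \[
        \nu_{n,m}(\xi)\leq(m/N-\eta)^{-1}.
    \]
    On the other hand, by Minkowski's second theorem, the last minimum is $\GrO(T^{n\eta})$. With $Y=T^{m/N+n\eta}$, this gives $N$ linearly independent integer polynomials of height $\GrO(Y)$, whose derivatives of order less than $m$ at $\xi$ are $\GrO(Y/T)$. Express $KY(X-\xi)^m$ in this basis, for a large constant $K$, and round the coordinates. We obtain $P\in\bZ[X]_{\leq n}$ with $\normH{P}\ll Y$, $|P^{(m)}(\xi)|\geq Y$ and $\delta_m(P)\ll1/T$. Hence
    \[
        \hnu_{n,m}(\xi)\geq(m/N+n\eta)^{-1}.
    \]
    It remains to let $\eta$ tend to $0$ along a sequence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:structure}]
    We apply Lemma~\ref{Lem:gcd} with
    \[
        U=H^{3w},\qquad d=\lfloor15w/\ee\rfloor \AND j=\lfloor\ee N/5\rfloor.
    \]
    The condition $m\geq75/\ee^2$ means that $15/(\ee m)\leq\ee/5$. Therefore
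    \[
        d+j\leq\frac{2\ee N}{5},\qquad U^{1/(d+1)}\leq H^{\ee/5} \AND U^{1/(j+1)}\leq H^{15/(\ee m)}\leq H^{\ee/5}.
    \]
    For large $H$, the polynomial $A$ of the lemma has the required degree and height. Suppose that $|A(\xi)|>H^{-w}$. Then $T=H^{(1+\ee)w}$ is at most $U|A(\xi)|$, so that $(CH^{\ee/5},T)$ is admissible in degree $d+j$. Proposition~\ref{Prop:count} gives
    \[
        H^{(1+\ee)N}\leq T^{m+1}\ll H^{(1+\ee/5)(1+2\ee/5)N}\leq H^{(1+17\ee/25)N},
    \]
    which is false for large $H$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor:S}]
    We have $K\geq1$. Put $\ee=16\sqrt{K/m}$, so that $\ee\leq1$ and $\ee^2m=256K\geq75$. Suppose that $\nu_{n,m}(\xi)>(1+\ee)w$. Then Theorem~\ref{Thm:structure} applies for arbitrarily large $H$. With $d=\lfloor15w/\ee\rfloor$, it yields
    \[
        \frac{\ee mw}{16}\leq\omega_d(\xi)\leq\frac{15Kw}{\ee}.
    \]
    This means $\ee^2m\leq240K$, a contradiction.
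\end{proof}

\section{Upper bound on the ordinary exponent}\label{sec:ordinary}

We turn to Theorem~\ref{Thm:linear}. For the rest of the paper, $\xi$ is transcendental. The bound on the multiplicities is used only at the end of the following proof.

\begin{Prop}\label{Prop:ordinary}
    Let $r\geq1$ and $n>64r$, and set $d=n/(64r)$. If $\homega_n^{(r)}(\xi)>2n-d$, then
    \[
        \omega_n(\xi)\leq2n+\frac{n}{16}.
    \]
\end{Prop}

\begin{proof}
    Fix $\homega$ with $2n-d<\homega<\homega_n^{(r)}(\xi)$. For each large real number $x$, there is a non-zero $F_x\in\bZ[X]_{\leq n}$, with no root of multiplicity greater than $r$, such that
    \[
        h(F_x)\leq x \AND v(F_x)\geq\homega x.
    \]

    \textsl{Step 1. Factors of small degree.} As in \cite[Lemma~5.2]{Poels}, every irreducible $B$ of degree at most $n-d$ satisfies
    \begin{equation}\label{eq:small}
        v(B)\leq(n+\deg B)h(B)+\GrO(1).
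    \end{equation}
    Indeed, we may assume that $h(B)$ is large. Then $B$ does not divide $F_{h(B)-1}$, and \eqref{eq:resultant} bounds $\min\{v(B),\homega(h(B)-1)\}$ by the right-hand side of \eqref{eq:small}. As $\homega>n+\deg B$, this minimum is $v(B)$.

    \medskip

    \textsl{Step 2. A common factor.} Suppose that $\omega_n(\xi)>2n+n/16$. Since $h$ and $v$ are additive, there are irreducible $Q\in\bZ[X]_{\leq n}$ with $p=h(Q)$ arbitrarily large and $v(Q)\geq(2n+n/16)p$. By \eqref{eq:small}, we have $\deg Q>n-d$ when $p$ is large. Define $L$ by
    \[
        v(Q)=n(2p+L),
    \]
    so that $p\leq16L$. In what follows $L$ is large.

    Let $x\in[L/2,L-\sqrt L]$. Since $d(p+x)\leq17dL$, we have
    \begin{equation}\label{eq:vF}
        v(F_{p+x})\geq n(2p+2x)-17dL.
    \end{equation}
    Also $17d\leq17n/64<n/2$. Hence $v(Q)$ and $v(F_{p+x})$ both exceed $n(2p+x)$ by at least $n\sqrt L$. By \eqref{eq:resultant}, the polynomials $Q$ and $F_{p+x}$ are not coprime. So $F_{p+x}=QR_x$ with $R_x\in\bZ[X]$, and \eqref{eq:vF} gives
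    \begin{equation}\label{eq:R}
        \deg R_x<d,\qquad h(R_x)\leq x \AND v(R_x)\geq n(2x-L)-17dL.
    \end{equation}

    \medskip

    \textsl{Step 3. Only one factor of $R_x$ matters.} The irreducible polynomials of degree less than $d$ with $h\leq L$ form a finite set, which is non-empty since $d>1$. Let $B$ be an element of this set for which $v(B)$ is maximal, and put $b=h(B)$. Note that $B$ does not depend on $x$. By \eqref{eq:resultant}, any other element $B'$ satisfies
    \[
        v(B')\leq d\,h(B')+L\deg B'+\GrO(1).
    \]
    Write $R_x=B^kS$ with $S$ prime to $B$. We sum the last estimate over the irreducible factors of $S$, counted with multiplicity. Since non-zero integers have $v\leq0$, we get $v(S)\leq2dL+\GrO(1)$. Moreover $kb\leq x\leq L$, so \eqref{eq:small} gives $kv(B)\leq nkb+dL+\GrO(1)$. Comparing with \eqref{eq:R}, we conclude that for each $x\in[L/2,L-\sqrt L]$ there is an integer $k$ with
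    \begin{equation}\label{eq:k}
        0\leq k\leq r \AND 2x-(1+\gamma)L-\GrO(1)\leq kb\leq x,
    \end{equation}
    where $\gamma=20d/n=5/(16r)$.

    \medskip

    \textsl{Step 4. Conclusion.} Let $k_1$ satisfy \eqref{eq:k} for $x=L-\sqrt L$. Then
    \[
        k_1b\geq(1-\gamma-o(1))L.
    \]
    In particular $k_1\geq1$, and $x=k_1b-1$ also belongs to $[L/2,L-\sqrt L]$. The integer $k_2$ associated with this second value of $x$ is at most $k_1-1$. So the lower bound in \eqref{eq:k} gives $(k_1-1)b\geq2k_1b-(1+\gamma)L-\GrO(1)$, that is,
    \[
        (k_1+1)b\leq(1+\gamma+o(1))L.
    \]
    Dividing these two estimates, using $k_1\leq r$ and letting $L$ tend to infinity, we find
    \[
        \frac{r+1}{r}\leq\frac{1+\gamma}{1-\gamma}.
    \]
    This is equivalent to $\gamma\geq1/(2r+1)$, which is false because $5(2r+1)<16r$.
\end{proof}

\section{Proof of Theorem~\ref{Thm:linear}}\label{sec:linear}

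We use the digits of Section~\ref{sec:digits} once more, this time to expand real numbers along polynomials of increasing height.

\begin{Lem}\label{Lem:expansion}
    Suppose that $0<\homega<\homega_n(\xi)$ and $\omega_n(\xi)<\omega<\infty$, and set $\Delta=\omega-\homega$. Then
    \[
        \sqrt{\homega}\leq\sqrt{N}+\sqrt{2\Delta}.
    \]
\end{Lem}

\begin{proof}
    By the definitions of the exponents, there is $C\geq1$ such that, for each $H'\geq1$, some $P\in\bZ[X]_{\leq n}$ satisfies
    \begin{equation}\label{eq:twosided}
        \normH{P}\leq H' \AND C^{-1}H'^{-\omega}\leq|P(\xi)|\leq CH'^{-\homega}.
    \end{equation}
    Fix integers $j\geq0$ and $K\geq1$, a real number $\mu>2/(j+1)$, and put $\eta=\homega/K$. By Lemma~\ref{Lem:often}, there are arbitrarily large $H$ such that
    \[
        T=H^{\Delta+2\eta} \AND Y=T^\mu
    \]
    form a pair $(Y,T)$ admissible in degree $j$. For $0\leq i<K$, let $P_i$ satisfy \eqref{eq:twosided} with $H'=H^{i/K}$. Then
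    \[
        \normH{P_i}\leq H \AND C^{-1}H^{-i\eta-\Delta}\leq|P_i(\xi)|\leq CH^{-i\eta}.
    \]
    Put $\zeta_i=C^{-1}YH^{-i\eta-\Delta}$ for $0\leq i\leq K$. If $i<K$ and $|z|\leq\zeta_i$, then $|z/P_i(\xi)|\leq Y$. Lemma~\ref{Lem:round} thus provides $R\in\bZ[X]_{\leq j}$ with $\normH{R}\ll Y$ and
    \[
        |z-R(\xi)P_i(\xi)|\ll\frac YT\,H^{-i\eta}\ll H^{-\eta}\zeta_{i+1}.
    \]
    For large $H$, the left-hand side is at most $\zeta_{i+1}$.

    We apply this successively for $i=0,\dots,K-1$. Every point of $[0,\zeta_0]$ is then within $\zeta_K=\zeta_0H^{-\homega}$ of the value at $\xi$ of a polynomial $\sum R_iP_i\in\bZ[X]_{\leq n+j}$ of height $\GrO(YH)$. At least $H^{\homega}/2$ such polynomials are needed, so that $H^{\homega}\ll(YH)^{N+j}$. Hence
    \[
        \homega\leq(N+j)\big(1+\mu(\Delta+2\eta)\big).
    \]
    We now let $K$ tend to infinity and $\mu$ decrease to $2/(j+1)$. Choosing $j=\lfloor\rho\rfloor$ with $\rho=\sqrt{2N\Delta}$, we obtain
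    \[
        \homega\leq(N+\rho)\Big(1+\frac{2\Delta}{\rho}\Big)=\big(\sqrt N+\sqrt{2\Delta}\big)^2.\qedhere
    \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:linear}]
    We have $\homega_n^{(r)}(\xi)\leq\homega_n(\xi)$, so the result follows from \eqref{eq:DS} when $n\leq64r$. Let $n>64r$ and suppose that $\homega_n^{(r)}(\xi)>2n-n/(64r)$. Using Proposition~\ref{Prop:ordinary}, we get
    \[
        2n-\frac n{64}<\homega_n(\xi)\leq\omega_n(\xi)\leq2n+\frac n{16}.
    \]
    Lemma~\ref{Lem:expansion} therefore applies with $\homega=127n/64$ and any $\Delta>5n/64$. Since $N\leq65n/64$, it yields
    \[
        \sqrt{127}\leq\sqrt{65}+\sqrt{10}.
    \]
    This is a contradiction, as the left-hand side exceeds $11.26$ and the right-hand side is less than $11.23$.
\end{proof}

\begin{thebibliography}{99}
\footnotesize

\bibitem{BBG} V.~Beresnevich, V.~Bernik and F.~G\"otze, The distribution of close conjugate algebraic numbers, \emph{Compos. Math.} 146 (2010), 1165--1179.

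\bibitem{BS} Y.~Bugeaud and J.~Schleischitz, On uniform approximation to real numbers, \emph{Acta Arith.} 175 (2016), 255--268.

\bibitem{Cassels} J.~W.~S.~Cassels, \emph{An introduction to the geometry of numbers}, Springer, 1959.

\bibitem{DS} H.~Davenport and W.~M.~Schmidt, Approximation to real numbers by algebraic integers, \emph{Acta Arith.} 15 (1969), 393--416.

\bibitem{KM} D.~Kleinbock and G.~Margulis, Flows on homogeneous spaces and Diophantine approximation on manifolds, \emph{Ann. of Math.} 148 (1998), 339--360.

\bibitem{LR} M.~Laurent and D.~Roy, Criteria of algebraic independence with multiplicities and interpolation determinants, \emph{Trans. Amer. Math. Soc.} 351 (1999), 1845--1870.

\bibitem{MM} A.~Marnat and N.~Moshchevitin, An optimal bound for the ratio between ordinary and uniform exponents of Diophantine approximation, \emph{Mathematika} 66 (2020), 818--854.

\bibitem{Nes} Yu.~V.~Nesterenko, On the linear independence of numbers, \emph{Moscow Univ. Math. Bull.} 40 (1985), 69--74.

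\bibitem{Poels} A.~Po\"els, On uniform polynomial approximation, \emph{J. \'Ec. polytech. Math.} 11 (2024), 769--807. Numbering as in arXiv:2405.07219.

\bibitem{Roy04} D.~Roy, Approximation to real numbers by cubic algebraic integers~I, \emph{Proc. London Math. Soc.} 88 (2004), 42--62.

\bibitem{Roy10} D.~Roy, Small value estimates for the additive group, \emph{Int. J. Number Theory} 6 (2010), 919--956.

\bibitem{RW} D.~Roy and M.~Waldschmidt, Diophantine approximation by conjugate algebraic integers, \emph{Compos. Math.} 140 (2004), 593--612.

\bibitem{Sch23} J.~Schleischitz, On two uniform exponents of approximation related to Wirsing's problem, arXiv:2312.08797.

\bibitem{Sch24} J.~Schleischitz, Uniform dual approximation to Veronese curves in small dimension, \emph{Unif. Distrib. Theory} 19 (2024), 97--120.

\bibitem{Um} A weighted subspace theorem for lacunary series and Diophantine exponents of $U_m$-numbers, preprint, arXiv:2612.32818.

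\end{thebibliography}

\end{document}
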